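\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cthm}{Theorem}
\renewcommand{\thecthm}{\Alph{cthm}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
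\newcommand{\FPD}{\mathsf{FPD}}
\newcommand{\FFD}{\mathsf{FFD}}
\newcommand{\fpd}{\mathsf{fpd}}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\projdim}{\operatorname{proj\,dim}}
\newcommand{\flatdim}{\operatorname{flat\,dim}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Finitistic dimensions over commutative DG-rings of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the big finitistic projective dimension of every commutative non-positive DG-ring $A$ for which $\HH^0(A)$ is noetherian. The lower cohomology of $A$ is arbitrary: it need not be bounded or finitely generated in any sense. We then settle Bass's finiteness question for DG-rings with degreewise finitely generated, possibly unbounded, cohomology. Given a noetherian ring $R$, all such DG-rings with $\HH^0(A)\cong R$ have finite finitistic dimension if and only if $\dim(R)<\infty$ and $R[1/N]$ has only finitely many prime ideals for some integer $N\geq 1$. In particular, finite Krull dimension suffices in positive characteristic, whereas finiteness fails for $R=\ZZ$ and for $R=\QQ[s]$.
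\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Commutative DG-rings typically arise as derived tensor products of rings, and these are often cohomologically unbounded. For instance, if $Q$ is a noetherian local ring with residue field $k$, then $k\Lotimes_Q k$ is bounded only when $Q$ is regular. Its cohomology is finite dimensional in each degree, but is usually not a noetherian ring. This paper concerns the finitistic dimensions of DG-rings in a generality which includes such examples.

For a commutative noetherian ring, the supremum of the finite projective dimensions of modules is the Krull dimension, by work of Bass~\cite{Bass} and Raynaud--Gruson~\cite{RG}. For these rings, this answers Bass's question of when the big finitistic dimension is finite. Bird, Shaul, Sridhar and Williamson~\cite{BSSW} studied the corresponding invariant
\[
\FPD(A)=\sup\{\projdim_A(M)+\inf(M)\mid 0\neq M\in\Db(A),\ \projdim_A(M)<\infty\}
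\]
of a commutative non-positive DG-ring $A$, along with its flat analogue $\FFD(A)$ and its small analogue $\fpd(A)$. Write $R=\HH^0(A)$. One calls $A$ \emph{noetherian} if $R$ is noetherian and each $\HH^i(A)$ is a finitely generated $R$-module. The main results of~\cite{BSSW}, Theorems 5.2 and 7.2, say that if $A$ is noetherian with bounded cohomology and $\dim(R)<\infty$, then
\begin{equation}\label{eq:BSSW1}
\projdim_A(M)\leq \dim(R)-\inf(M)
\end{equation}
for each $M\in\Db(A)$ of finite flat dimension, and
\begin{equation}\label{eq:BSSW2}
\dim(R)-\amp(A)\leq\FPD(A)\leq\dim(R).
\end{equation}
More recently, Ferraro~\cite{Ferraro} showed that the upper value in \eqref{eq:BSSW2} occurs even for local-Cohen-Macaulay DG-rings of positive amplitude.

We remove both the boundedness and the finite generation hypotheses, and replace the estimates by an equality. Three notions enter the statement. We say that a local DG-ring is \emph{Koszul-bounded} if its cohomology can be made bounded and non-zero by adjoining finitely many exterior variables, one after another, and we let $\KB(A)\subseteq\Spec(R)$ be the set of primes at which $A$ has this property. When $A$ is bounded, $\KB(A)=\Spec(R)$. Next, the depth of a DG-module $M$ over a local DG-ring $A$ with residue field $k$ is $\inf(\RHom_A(k,M))$. Finally, writing $\kappa(\p)$ for the residue field of a prime $\p$, we set
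\[
c(\p)=\projdim_{R/\p}(\kappa(\p)),
\]
which is at most $\dim(R/\p)$. The following combines Theorem~\ref{thm:formula} and Corollary~\ref{cor:bounded}.

\begin{cthm}\label{thmA}
Let $A$ be a commutative DG-ring such that $R=\HH^0(A)$ is noetherian. Then
\[
\FPD(A)=\sup\{\depth(A_\p)+c(\p)\mid \p\in\KB(A),\ c(\p)<\infty\}.
\]
Each non-zero $M\in\Db(A)$ of finite flat dimension is supported in $\KB(A)$ and satisfies
\[
\projdim_A(M)\leq\sup\{\depth(A_\p)-\depth(M_\p)+c(\p)\mid\p\in\supp(M)\}.
\]
If $A$ has bounded cohomology then \eqref{eq:BSSW1} holds, whether or not the $\HH^i(A)$ are finitely generated.
\end{cthm}

The numbers $c(\p)$ are sensitive to set theory, and in this generality they cannot be avoided: Example~\ref{ex:CH} is a DG-ring of amplitude one whose finitistic dimension is $2$ if the continuum hypothesis holds and $3$ if it fails. For noetherian DG-rings, of any amplitude, they can be eliminated. This is Theorem~\ref{thm:noetherian}.

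\begin{cthm}\label{thmB}
Let $A$ be a commutative noetherian DG-ring, and let $R=\HH^0(A)$. Then
\[
\FPD(A)=\sup\{\depth(A_\p)+\min(1,\dim(R/\p))\mid\p\in\KB(A)\},
\]
and $\FFD(A)\leq\FPD(A)\leq\FFD(A)+1$.
\end{cthm}

With this formula we can take up Bass's finiteness question for unbounded DG-rings. The right-hand side of \eqref{eq:BSSW1} has to be corrected by a constant depending on $A$: over $k[a]$ with $|a|=-2n$, the module $k$ has projective dimension $2n+1$. The issue is whether such a constant exists. In positive characteristic it does, and it can be read off at the finitely many minimal primes; see Theorem~\ref{thm:charp}.

\begin{cthm}\label{thmC}
Let $A$ be a commutative noetherian DG-ring such that $R=\HH^0(A)$ has positive characteristic. Let $\delta(A)<\infty$ be the supremum of $\depth(A_\p)$ over the minimal primes $\p$ of $R$ which lie in $\KB(A)$. Then each non-zero $M\in\Db(A)$ of finite flat dimension satisfies
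\[
\projdim_A(M)\leq\dim(R)+\delta(A)-\inf(M).
\]
\end{cthm}

In characteristic zero there may be no such constant, even in Krull dimension one. Our last main result, Theorem~\ref{thm:classification}, identifies exactly the rings $\HH^0(A)$ which force finiteness.

\begin{cthm}\label{thmD}
The following are equivalent for a commutative noetherian ring $R$.
\begin{itemize}
\item[(i)] $\FPD(A)<\infty$ for every commutative noetherian DG-ring $A$ with $\HH^0(A)\cong R$.
\item[(ii)] $\dim(R)<\infty$, and $\Spec(R[1/N])$ is a finite set for some integer $N\geq1$.
\end{itemize}
For $R=\ZZ$ and for $R=\QQ[s]$ there is even such a DG-ring with $\fpd(A)=\infty$.
\end{cthm}

Let us indicate the method. The proofs in~\cite{BSSW} use bounded dualizing DG-modules and Koszul complexes over $A$. When $A$ is unbounded, it is not even clear which localizations admit a bounded DG-module of finite flat dimension. Theorem~\ref{thm:KB} answers this: such a DG-module, however large, forces $A$ to be Koszul-bounded at every prime of its support. We deduce an Auslander--Buchsbaum formula with no finiteness conditions on the lower cohomology. Earlier formulas of this type are in \cite{FI} for complexes over rings and in \cite{Minamoto} for DG-modules with finitely generated cohomology; see also~\cite{FN} and its references for depth and width formulas over bounded noetherian DG-rings. The passage from local to global rests on Theorem~\ref{thm:fibres}, a refinement of the Raynaud--Gruson bound.

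Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:koszul} and~\ref{sec:fibres} develop these two tools. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:formula}, and Theorems~\ref{thmC} and~\ref{thmD} in Section~\ref{sec:bass}. Section~\ref{sec:examples} contains examples concerning the hypotheses.

\section{Homological dimensions and depth}\label{sec:prelim}
\subsection{Setup and conventions}
All DG-rings are cohomologically graded, non-positive and graded-commutative, and elements of odd degree square to zero. Our general reference is~\cite{Yebook}. Throughout, $A$ is a DG-ring and $R=\HH^0(A)$. \emph{Except in Example~\ref{ex:nonnoeth}, the ring $R$ is assumed to be noetherian.} Any further hypothesis will be stated.

For $M\in\D(A)$ we write $\inf(M)$ and $\sup(M)$ for the infimum and supremum of $\{i\mid\HH^i(M)\neq0\}$, and $\amp(M)$ for $\sup(M)-\inf(M)$. Boundedness always refers to cohomology, and $\D^+(A)$ consists of those $M$ with $\inf(M)>-\infty$. We use the convention $\sup\varnothing=-\infty$. Regarding $R$-modules as DG-modules in degree zero, put
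\begin{align*}
\projdim_A(M)&=\inf\{n\in\ZZ\mid\Ext^i_A(M,L)=0\text{ for all $i>n$ and all $R$-modules $L$}\},\\
\flatdim_A(M)&=\inf\{n\in\ZZ\mid\Tor_i^A(L,M)=0\text{ for all $i>n$ and all $R$-modules $L$}\}.
\end{align*}
These are the dimensions used in~\cite{BSSW}, by Proposition 2.2 there. One has $\flatdim_A(M)\leq\projdim_A(M)$, and by adjunction
\begin{equation}\label{eq:reduction}
\projdim_A(M)=\projdim_R(R\Lotimes_AM).
\end{equation}
If $\flatdim_A(M)<\infty$ and $X\in\D^+(A)$, then
\begin{equation}\label{eq:flat}
\inf(X\Lotimes_AM)\geq\inf(X)-\flatdim_A(M).
\end{equation}
This follows by induction on the amplitude for bounded $X$, and in general $X$ is the homotopy colimit of its truncations $\tau^{\leq j}X$.

The invariant $\FFD(A)$ is obtained by replacing projective dimension by flat dimension in the definition of $\FPD(A)$. The invariant $\fpd(A)$ is obtained by allowing only those $M$ with all $\HH^i(M)$ finitely generated.

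For $\p\in\Spec(R)$, the localization $A_\p$ inverts the elements of $A^0$ whose classes lie outside $\p$. We set
\[
\supp(M)=\{\p\mid\kappa(\p)\Lotimes_AM\neq0\},\qquad f_\p(M)=\sup\{i\mid\Tor^A_i(\kappa(\p),M)\neq0\}.
\]
Thus $f_\p(M)\leq\flatdim_A(M)$, and $f_\p(M)>-\infty$ exactly when $\p\in\supp(M)$. The following is standard.

\begin{lem}\label{lem:flatdim}
If $\flatdim_A(M)=n\in\ZZ$, then $f_\p(M)=n$ for some prime $\p$.
\end{lem}
\begin{proof}
The functor $\Tor_n^A(-,M)$ on $R$-modules is non-zero, left exact, and commutes with filtered colimits. So it is non-zero on a finitely generated module, hence on some $R/\p$, and hence on $\kappa(\p)\supseteq R/\p$.
\end{proof}

\subsection{Compact DG-modules and depth}
In this subsection $A$ is \emph{local}, meaning that $R$ is local, with maximal ideal $\m$ and residue field $k$. Write $\m_A$ for the kernel of $A\to k$, and $f(M)$ for $f_\m(M)$. We call $M$ \emph{torsion} if each element of $\HH(M)$ is killed by a power of $\m$, and set
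\[
\depth(M)=\inf(\RHom_A(k,M)).
\]
For non-zero $M\in\D^+(A)$, \cite[Lemma 3.2]{BSSW} gives
\begin{equation}\label{eq:depthinf}
\depth(M)\geq\inf(M),\quad\text{with equality if and only if }\Hom_R(k,\HH^{\inf(M)}(M))\neq0.
\end{equation}
In particular, equality holds when $M$ is torsion.

A DG-module is \emph{finite semi-free} if it has a homogeneous basis $e_1,\dots,e_b$ with $de_j=\sum_{i<j}x_{ji}e_i$. It is \emph{minimal} if all $x_{ji}$ lie in $\m_A$.

\begin{lem}\label{lem:minimal}
Each compact $P\in\D(A)$ is isomorphic to a minimal finite semi-free DG-module. In particular, $f(P)\in\ZZ$ if $P\neq0$.
\end{lem}
\begin{proof}
Let $b=\dim_k\HH(k\Lotimes_AP)$, which is finite. We show by induction that $P$ has a finite semi-free model with $b$ basis elements; such a model is necessarily minimal. Suppose that $P\neq0$ and let $s=\sup(P)$. Then $\HH^s(P)$ is the top cohomology of the perfect complex $R\Lotimes_AP$, so it is finitely generated, and $\HH^s(k\Lotimes_AP)=k\otimes_R\HH^s(P)\neq0$. Thus $b>0$, and there is a map $A[-s]\to P$ which stays non-zero after applying $k\Lotimes_A-$. By induction its cone $P'$ has a model with $b-1$ basis elements, and $P$ is the cone of a map $P'[-1]\to A[-s]$.
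\end{proof}

The next two equalities are DG-versions of familiar ones; compare~\cite{FI}.

\begin{lem}\label{lem:tensor}
Let $M\in\D(A)$.
\begin{itemize}
\item[(i)] If $P$ is non-zero and compact, then $\depth(P\Lotimes_AM)=\depth(M)-f(P)$.
\item[(ii)] If $X$ is non-zero, bounded and torsion, and $f(M)\in\ZZ$, then $\inf(X\Lotimes_AM)=\inf(X)-f(M)$.
\end{itemize}
\end{lem}
\begin{proof}
Compactness of $P$ gives $\RHom_A(k,P\Lotimes_AM)\cong\RHom_A(k,M)\otimes_k(k\Lotimes_AP)$, which proves (i).

For (ii), shift so that $\inf(X)=0=f(M)$. The inequality $\inf(Y\Lotimes_AM)\geq0$ holds for $Y=k$, hence for modules of finite length, hence for torsion modules by passing to filtered colimits. By truncation it holds for every bounded torsion $Y$ with $\inf(Y)\geq0$. This applies to $X$, and also to the cone $Y$ of a map $k\to X$ which is injective on $\HH^0$. Since $\HH^{-1}(Y\Lotimes_AM)=0$, the non-zero module $\HH^0(k\Lotimes_AM)$ embeds in $\HH^0(X\Lotimes_AM)$.
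\end{proof}

\section{Koszul extensions and the Auslander--Buchsbaum formula}\label{sec:koszul}
The aim of this section is to produce a bounded compact DG-module from an arbitrary bounded DG-module of finite flat dimension.

Given a cocycle $z\in A$ of even degree, let $A\langle y\rangle=A\oplus Ay$ be the DG-ring with $|y|=|z|-1$, $y^2=0$ and $dy=z$. As a DG-module it is the cone of multiplication by $z$. Following~\cite[4.1]{AINS}, a \emph{Koszul extension} of $A$ is the last term $K$ of a finite chain
\[
A=A_0\subseteq A_1\subseteq\dots\subseteq A_r=K,\qquad A_i=A_{i-1}\langle y_i\rangle,\quad dy_i=z_i\in A_{i-1}.
\]
It is finite semi-free over $A$. When $A$ is local we always require $z_i\in\m_{A_{i-1}}$, so that each $A_i$ is local with residue field $k$. If all $z_i$ lie in $A$ itself, then $K$ is the Koszul complex $K(A;z_1,\dots,z_r)$.

\begin{dfn}
A local DG-ring is \emph{Koszul-bounded} if it has a Koszul extension with bounded cohomology. For any $A$, we set $\KB(A)=\{\p\in\Spec(R)\mid A_\p\text{ is Koszul-bounded}\}$.
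\end{dfn}

We need the following nilpotence statement. It is a form of the exact-nilpotence condition of tensor triangular geometry, which Hyslop verified for connective $\mathbb{E}_\infty$-rings with local $\pi_0$ that either have noetherian homotopy or are rational~\cite[Proposition 3.1 and Theorem 3.13]{Hyslop}. We give a direct proof, as we need the object which witnesses nilpotence to be a Koszul extension.

\begin{lem}\label{lem:nilpotence}
Let $A$ be local, and let $u\colon A\to C$ be a morphism in $\D(A)$ with $C$ compact and $k\Lotimes_Au=0$. Then $K\Lotimes_Au^{\otimes n}=0$ for some Koszul extension $K$ of $A$ and some $n\geq1$.
\end{lem}
\begin{proof}
Take $C$ to be minimal finite semi-free with basis $e_1,\dots,e_b$. Then $u$ is given by a cocycle $\gamma\in C^0$, and by assumption $\gamma\in\m_AC$. Adjoin a basis element $e_{b+1}$ with $de_{b+1}=\gamma$, and write
\[
de_j=\sum_{i<j}x_{ji}e_i\qquad(1\leq j\leq b+1),
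\]
where $x_{ji}\in\m_A$ has degree $|e_j|-|e_i|+1$. Call the pair $(j,i)$ \emph{even} if this degree is even, and call $j-i$ its \emph{length}. We claim that after a Koszul extension and a unitriangular change of basis, $x_{ji}=0$ for all even pairs.

Let $(j,i)$ be an even pair of least length with $x_{ji}\neq0$. From $d^2e_j=0$ we get
\[
dx_{ji}=\sum_{i<l<j}\pm x_{jl}x_{li}.
\]
In each summand the degrees of the two factors add up to an odd number. So one factor belongs to a shorter even pair, and vanishes. Thus $x_{ji}$ is an even cocycle in $\m_A$. Adjoin $y$ with $dy=x_{ji}$, and replace $e_j$ by $e_j-ye_i$. The entry at $(j,i)$ becomes zero. The only other entries which change are those at $(j,l)$ with $l<i$ and at $(l,i)$ with $l>j$. These pairs are longer than $(j,i)$, and the new entries lie in $\m_{A\langle y\rangle}$. Treating the even pairs in order of increasing length proves the claim.

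Let $K$ be the resulting extension and $e_1',\dots,e'_{b+1}$ the resulting basis. Then $e'_1,\dots,e'_b$ is a basis of $K\otimes_AC$, and $e'_{b+1}-e_{b+1}\in K\otimes_AC$. So $K\Lotimes_Au$ is represented by the cocycle $\gamma'=de'_{b+1}=\sum_{i=1}^bx_ie'_i$, in which each $x_i$ is zero or of odd degree. Any product of $b+1$ of the $x_i$ has a repeated factor and so vanishes. Therefore $(\gamma')^{\otimes(b+1)}=0$, and we may take $n=b+1$.
\end{proof}

We can now prove the main result of this section. Its last step is the argument by which Hopkins~\cite{Hopkins} passes from tensor nilpotence to thick subcategories.

\begin{thm}\label{thm:KB}
The following are equivalent for a local DG-ring $A$.
\begin{itemize}
\item[(i)] $A$ is Koszul-bounded.
\item[(ii)] There is a non-zero compact $P\in\D(A)$ which is bounded and torsion.
\item[(iii)] There is an $M\in\D^+(A)$ with $f(M)\in\ZZ$.
\end{itemize}
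\end{thm}
\begin{proof}
Given a bounded Koszul extension, we may extend it further so as to kill generators of $\m$. The result is a DG-module as in (ii). Lemma~\ref{lem:minimal} shows that (ii) implies (iii).

Assume (iii). Replacing $A$ by the Koszul complex $A'$ on generators of $\m$, and $M$ by $A'\otimes_AM$, we may assume that $R=k$. After a shift, $f(M)=0$. Every $R$-module $L$ is now a vector space, so $\flatdim_A(M)=0$ and
\[
\Ext^i_A(M,L)\cong\Hom_k(\HH^{-i}(k\Lotimes_AM),L),
\]
which vanishes for $i>0$. Choose a non-zero $\xi\in\HH^0(k\Lotimes_AM)$, and a morphism $v_0\colon M\to k$ whose corresponding functional sends $\xi$ to $1$.

For $j\geq1$, the obstruction to lifting a morphism $M\to\tau^{\geq1-j}A$ to $\tau^{\geq-j}A$ lies in $\Ext^{j+1}_A(M,\HH^{-j}(A))=0$. Since $A\cong\holim_j\tau^{\geq-j}A$, the morphism $v_0$ lifts to some $v\colon M\to A$, and $k\Lotimes_Av$ sends $\xi$ to $1$. A semi-free resolution of $M$ is the directed union of the DG-submodules spanned by finite subsets of its basis. Hence there is a morphism $w\colon Q\to M$ with $Q$ compact such that $\xi$ lies in the image of $\HH^0(k\Lotimes_Aw)$. Form distinguished triangles
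\[
Q\xrightarrow{vw}A\xrightarrow{u}C\to Q[1],\qquad M\xrightarrow{v}A\xrightarrow{g}G\to M[1].
\]
Here $C$ is compact, and $k\Lotimes_Au=0$ because $k\Lotimes_A(vw)$ is split surjective. As $gvw=0$, the morphism $g$ factors through $u$. So by Lemma~\ref{lem:nilpotence} there are a Koszul extension $K$ and an integer $n$ with $K\Lotimes_Ag^{\otimes n}=0$.

Let $M_n$ be the fibre of $g^{\otimes n}\colon A\to G^{\otimes n}$. Then $K$ is a direct summand of $K\Lotimes_AM_n$. By the octahedral axiom, $M_n$ is an iterated extension of the objects $M\Lotimes_AG^{\otimes j}$ for $0\leq j<n$. These lie in $\D^+(A)$ by \eqref{eq:flat}, since $\flatdim_A(G)\leq1$. As $K$ is compact, $K\Lotimes_AM_n$ lies in $\D^+(A)$ as well. Therefore $K$ is bounded.
\end{proof}

We call a DG-module $P$ as in (ii) a \emph{test module} over $A$. By \eqref{eq:depthinf} and Lemma~\ref{lem:tensor}(i), any test module satisfies
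\begin{equation}\label{eq:test}
\depth(A)=\inf(P)+f(P).
\end{equation}
In particular, the depth of a Koszul-bounded DG-ring is an integer. We now return to DG-rings which need not be local.

\begin{cor}\label{cor:AB}
Let $M\in\D^+(A)$ have finite flat dimension. Then $\supp(M)\subseteq\KB(A)$, and for each $\p\in\supp(M)$,
\[
f_\p(M)=\depth(A_\p)-\depth(M_\p)\leq\depth(A_\p)-\inf(M).
\]
\end{cor}
\begin{proof}
Since $\inf(M_\p)\geq\inf(M)$, we may localize at $\p$. Then $f(M)\in\ZZ$, so by Theorem~\ref{thm:KB} the DG-ring $A$ is Koszul-bounded and has a test module $P$. As $P\Lotimes_AM$ is torsion, Lemma~\ref{lem:tensor} and \eqref{eq:depthinf} give
\[
\inf(P)-f(M)=\inf(P\Lotimes_AM)=\depth(P\Lotimes_AM)=\depth(M)-f(P).
\]
The equality now follows from \eqref{eq:test}, and the inequality from \eqref{eq:depthinf}.
\end{proof}

\section{Bounding projective dimension by residue fields}\label{sec:fibres}
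In this section we work over the noetherian ring $R$, whose Krull dimension may be infinite. A complex of $\kappa(\p)$-vector spaces is a sum of shifts of $\kappa(\p)$. So for $Y\in\D(R)$ and $\p\in\supp(Y)$ we have
\begin{equation}\label{eq:fibre}
\projdim_{R/\p}(\kappa(\p)\Lotimes_RY)=c(\p)+f_\p(Y).
\end{equation}
We show that these numbers control $\projdim_R(Y)$. Proofs of the Raynaud--Gruson bound which proceed prime by prime appear in~\cite{NY,NT}, and the latter is adapted in~\cite{BSSW}. They filter the second argument of $\Ext$ by cosupport. We filter the first argument by support, which yields $c(\p)$ in place of $\dim(R/\p)$.

\begin{thm}\label{thm:fibres}
For each $Y\in\D(R)$ one has $\projdim_R(Y)\leq\sup\{c(\p)+f_\p(Y)\mid\p\in\supp(Y)\}$.
\end{thm}
\begin{proof}
Let $n\in\ZZ$ be an upper bound for the right-hand side, and let $L$ be an $R$-module. For a prime $\p$, put $Y(\p)=\RG_\p(R_\p)\Lotimes_RY$. We first show that
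\begin{equation}\label{eq:onepiece}
\Ext^i_R(Y(\p),L)=0\quad\text{for }i>n.
\end{equation}
We have $R/\p\Lotimes_RY(\p)\cong\kappa(\p)\Lotimes_RY$. By \eqref{eq:fibre} and adjunction, $\Ext_R^{>n}(Y(\p),X)=0$ for every $R/\p$-module $X$. The same then holds for every bounded complex $X$ with $\sup(X)\leq0$ whose cohomology is killed by a power of $\p$.

Let $x_1,\dots,x_r$ generate $\p$, and consider the usual tower of Koszul complexes $K_j=K(R;x_1^j,\dots,x_r^j)$. The maps $K_{j+1}\otimes_RL\to K_j\otimes_RL$ are surjective on $\HH^0$. So their fibres, like the $K_j\otimes_RL$ themselves, are complexes $X$ of the kind just described. Hence the tower $\Ext^i_R(Y(\p),K_j\otimes_RL)$ is zero for $i>n$, and has surjective transition maps for $i=n$. Now $\RG_\p(R)$ is the homotopy colimit of the duals of the $K_j$, and $Y(\p)\cong\RG_\p(R)\Lotimes_RY(\p)$. Therefore
\[
\RHom_R(Y(\p),L)\cong\holim_j\RHom_R(Y(\p),K_j\otimes_RL),
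\]
and the Milnor exact sequence gives \eqref{eq:onepiece}.

Next, enumerate $\Spec(R)$ as $(\p_\alpha)_{\alpha<\lambda}$ for an ordinal $\lambda$, choosing each $\p_\alpha$ to be maximal among the primes not yet listed. The sets $V_\alpha=\{\p_\beta\mid\beta<\alpha\}$ are closed under specialization. Let $E$ be an injective resolution of $R$, and let $E_\alpha$ be its subcomplex of elements supported in $V_\alpha$. By the structure theory of injective modules, the $E_\alpha$ form a continuous, degreewise split chain from $E_0=0$ to $E_\lambda=E$, and $E_{\alpha+1}/E_\alpha$ represents $\RG_{\p_\alpha}(R_{\p_\alpha})$. Tensoring with a K-flat resolution of $Y$ gives a continuous, degreewise split chain of complexes $F_\alpha$ with $F_\lambda\cong Y$ and $F_{\alpha+1}/F_\alpha\cong Y(\p_\alpha)$ in $\D(R)$.

We finish as in Eklof's lemma~\cite{Eklof}. Let $I$ be an injective resolution of $L$, and let $\phi\in\Hom_R(F_\lambda,I)$ be a cocycle of degree $i>n$. We construct compatible elements $h_\alpha\in\Hom_R(F_\alpha,I)$ with $dh_\alpha=\phi|_{F_\alpha}$, taking unions at limit ordinals. Given $h_\alpha$, extend it to a graded map $h$ on $F_{\alpha+1}$. Then $\phi|_{F_{\alpha+1}}-dh$ is a cocycle of degree $i$ in $\Hom_R(F_{\alpha+1}/F_\alpha,I)$. By \eqref{eq:onepiece} it equals $dh'$ for some $h'$ in that complex, and we set $h_{\alpha+1}=h+h'$. In the end $\phi=dh_\lambda$, so $\Ext^i_R(Y,L)=0$.
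\end{proof}

The theorem implies a partial converse to itself.

\begin{cor}\label{cor:converse}
Let $Y\in\D(R)$ and $\p\in\supp(Y)$. Then
\[
c(\p)+f_\p(Y)\leq\max\bigl(\projdim_R(Y),\ 1+\sup\{c(\q)+f_\q(Y)\mid\q\in\supp(Y),\ \q\supsetneq\p\}\bigr).
\]
\end{cor}
\begin{proof}
Consider the triangle $R/\p\Lotimes_RY\to\kappa(\p)\Lotimes_RY\to Z$ in $\D(R/\p)$. The first term has projective dimension at most $\projdim_R(Y)$. We have $\kappa(\p)\Lotimes_{R/\p}Z=0$, and $\kappa(\q)\Lotimes_{R/\p}Z\cong(\kappa(\q)\Lotimes_RY)[1]$ for $\q\supsetneq\p$. Apply Theorem~\ref{thm:fibres} to $Z$ over $R/\p$, and use \eqref{eq:fibre}.
\end{proof}

\begin{cor}\label{cor:c}
Let $\p\in\Spec(R)$.
\begin{itemize}
\item[(i)] $\min(1,\dim(R/\p))\leq c(\p)\leq\dim(R/\p)$.
\item[(ii)] If $S\subseteq R\setminus\p$ is a countable multiplicative set, then
\[c(\p)\leq\max\bigl(1,\ 1+\sup\{c(\q)\mid\q\supsetneq\p,\ \q\cap S=\varnothing\}\bigr).\]
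\item[(iii)] If $\projdim_R(Y)<\infty$, then Theorem~\ref{thm:fibres} remains true when the supremum is restricted to the primes at which $c$ is finite.
\end{itemize}
\end{cor}
\begin{proof}
The fraction field of a domain is projective only if the domain is a field. This gives the lower bound in (i), and the upper bound follows by induction from Corollary~\ref{cor:converse} with $Y=R$. For (ii), take $Y=S^{-1}R$. It is a sequential colimit of copies of $R$, so its projective dimension is at most one. For (iii), we may assume that $c$ is infinite at some prime of $\supp(Y)$. Applying Corollary~\ref{cor:converse} to a maximal such prime shows that the restricted supremum is infinite.
\end{proof}

\section{Computing the finitistic dimensions}\label{sec:formula}
\subsection{The general case}
We now combine the previous two sections. The lower bounds come from test modules.

\begin{lem}\label{lem:witness}
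Let $\p\in\KB(A)$, and let $P$ be a test module over $A_\p$. Then
\[
\flatdim_A(P)+\inf(P)=\depth(A_\p),\qquad\projdim_A(P)+\inf(P)=\depth(A_\p)+c(\p).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:minimal}, $Y=R\Lotimes_AP$ is represented by a bounded complex of free $R_\p$-modules starting in degree $-f_\p(P)$. So $\flatdim_A(P)=f_\p(P)$. Elements outside $\p$ act invertibly on $P$, while inverting any element of $\p$ makes $P$ acyclic. Hence $\supp(Y)=\{\p\}$. Theorem~\ref{thm:fibres}, Corollary~\ref{cor:converse} and \eqref{eq:reduction} now give $\projdim_A(P)=c(\p)+f_\p(P)$. Both claims follow from \eqref{eq:test}.
\end{proof}

\begin{thm}\label{thm:formula}
Let $A$ be a DG-ring with $R=\HH^0(A)$ noetherian.
\begin{itemize}
\item[(i)] If $M\in\D^+(A)$ has finite flat dimension, then $\supp(M)\subseteq\KB(A)$ and
\[
\projdim_A(M)\leq\sup\{\depth(A_\p)-\depth(M_\p)+c(\p)\mid\p\in\supp(M)\}.
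\]
\item[(ii)] $\FPD(A)=\sup\{\depth(A_\p)+c(\p)\mid\p\in\KB(A),\ c(\p)<\infty\}$.
\item[(iii)] $\FFD(A)=\sup\{\depth(A_\p)\mid\p\in\KB(A)\}$.
\end{itemize}
\end{thm}
\begin{proof}
The complex $Y=R\Lotimes_AM$ has the same projective dimension as $M$, and $f_\p(Y)=f_\p(M)$ for all $\p$. So (i) follows from Theorem~\ref{thm:fibres} and Corollary~\ref{cor:AB}.

Lemma~\ref{lem:witness} gives the inequalities $\geq$ in (ii) and (iii). For the reverse inequalities, let $M\in\Db(A)$ be non-zero and of finite flat dimension. Corollary~\ref{cor:AB} shows that each $\p\in\supp(M)$ lies in $\KB(A)$ and satisfies $f_\p(M)+\inf(M)\leq\depth(A_\p)$. If $\projdim_A(M)<\infty$, we combine this with Corollary~\ref{cor:c}(iii) to obtain (ii). Finally $Y\neq0$, as it has the same top cohomology as $M$. So $\flatdim_A(M)$ is an integer, and Lemma~\ref{lem:flatdim} gives (iii).
\end{proof}

\begin{cor}\label{cor:bounded}
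Suppose that $R$ is noetherian and $A$ is bounded. Then $\projdim_A(M)\leq\dim(R)-\inf(M)$ for each non-zero $M\in\Db(A)$ of finite flat dimension.
\end{cor}
\begin{proof}
The Koszul complex $K$ over $A_\p$ on a system of parameters of $R_\p$ is a test module with $\inf(K)\leq0$ and $f_\p(K)=\hgt(\p)$. By \eqref{eq:test} and Corollary~\ref{cor:c}(i),
\[
\depth(A_\p)+c(\p)\leq\hgt(\p)+\dim(R/\p)\leq\dim(R).
\]
Since $\depth(M_\p)\geq\inf(M)$, the claim follows from Theorem~\ref{thm:formula}(i).
\end{proof}

\subsection{Noetherian DG-rings}
To eliminate $c(\p)$, we show that over a noetherian DG-ring depth increases under every specialization which avoids a suitable countable set.

\begin{lem}\label{lem:generic}
Let $A$ be noetherian and $\p\in\KB(A)$. There is a countable multiplicative set $S_\p\subseteq R\setminus\p$ such that each prime $\q\supsetneq\p$ disjoint from $S_\p$ lies in $\KB(A)$ and satisfies $\depth(A_\q)\geq\depth(A_\p)+1$. If $A$ is bounded, then $S_\p$ may be taken to be finitely generated.
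\end{lem}
\begin{proof}
Every finite semi-free DG-module over $A_\p$ is isomorphic to the localization of one over $A$. This follows by induction on the size of a basis, because a class in $\HH(Q)_\p$ can be multiplied by a unit so that it comes from $\HH(Q)$, without changing its cone. So there is a compact $P\in\D(A)$ such that $P_\p$ is a test module. Each $\HH^i(P)$ is finitely generated. Put $a=\inf(P_\p)$.

For each $i<a$ with $\HH^i(P)\neq0$, choose an element outside $\p$ which kills $\HH^i(P)$. In each associated prime of $\HH^a(P)$ which strictly contains $\p$, choose an element outside $\p$. Let $S_\p$ be generated by these elements. There are countably many of them, and finitely many if $A$ is bounded.

Let $\q\supsetneq\p$ be disjoint from $S_\p$. Then $P_\q$ is compact with $\inf(P_\q)=a$, so $\q\in\KB(A)$ by Theorem~\ref{thm:KB}. As $\q$ is not associated to $\HH^a(P)$, we get $\depth(P_\q)\geq a+1$ from \eqref{eq:depthinf}. A minimal model of $P_\q$ has its basis in degrees at least $-f_\q(P)$, so $f_\q(P)\geq f_\p(P)$. By Lemma~\ref{lem:tensor}(i) and \eqref{eq:test},
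\[
\depth(A_\q)=\depth(P_\q)+f_\q(P)\geq a+1+f_\p(P)=\depth(A_\p)+1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:noetherian}
Let $A$ be a noetherian DG-ring. Then
\begin{align*}
\FPD(A)&=\sup\{\depth(A_\p)+\min(1,\dim(R/\p))\mid\p\in\KB(A)\},\\
\fpd(A)&=\sup\{\depth(A_\m)\mid\m\in\KB(A)\text{ is a maximal ideal of }R\}.
\end{align*}
In particular $\FFD(A)\leq\FPD(A)\leq\FFD(A)+1$. Moreover, $\projdim_A(M)\leq\FPD(A)-\inf(M)$ for each non-zero $M\in\Db(A)$ of finite flat dimension.
\end{thm}
\begin{proof}
Let $\sigma$ be the first supremum. We claim that
\begin{equation}\label{eq:sigma}
\depth(A_\p)+c(\p)\leq\sigma\quad\text{for all }\p\in\KB(A).
\end{equation}
If not, choose a counterexample $\p$ which is maximal under inclusion. It is not a maximal ideal of $R$, since $c$ vanishes at those. Thus $\depth(A_\p)+1\leq\sigma$. For each $\q\supsetneq\p$ disjoint from $S_\p$, Lemma~\ref{lem:generic} and the choice of $\p$ give
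\[
\depth(A_\p)+1+c(\q)\leq\depth(A_\q)+c(\q)\leq\sigma.
\]
Now Corollary~\ref{cor:c}(ii) shows that $\p$ is not a counterexample. This proves \eqref{eq:sigma}. By Theorem~\ref{thm:formula}(i), we get $\projdim_A(M)\leq\sigma-\inf(M)$ for each $M$ as in the statement, and hence $\FPD(A)\leq\sigma$.

If $\sigma<\infty$, then $c$ is finite on $\KB(A)$ by \eqref{eq:sigma}. Theorem~\ref{thm:formula}(ii) and Corollary~\ref{cor:c}(i) then give $\FPD(A)\geq\sigma$. Suppose that $\sigma=\infty$. Given an integer $n$, choose $\p$ maximal among the primes in $\KB(A)$ with $\depth(A_\p)\geq n$. By Lemma~\ref{lem:generic}, every prime strictly containing $\p$ meets $S_\p$. So $c(\p)\leq1$ by Corollary~\ref{cor:c}(ii), and $\FPD(A)\geq n$ by Theorem~\ref{thm:formula}(ii). Thus $\FPD(A)=\sigma$ in all cases. The comparison with $\FFD(A)$ follows from Theorem~\ref{thm:formula}(iii).

It remains to compute $\fpd(A)$. A test module at a maximal ideal has cohomology of finite length, so Lemma~\ref{lem:witness} gives the inequality $\geq$. Conversely, let $0\neq M\in\Db(A)$ have finitely generated cohomology and finite projective dimension. As $A$ is noetherian, $M$ has a semi-free resolution with a bounded above basis which is finite in each degree. So $R\Lotimes_AM$ is a perfect complex, and $\projdim_A(M)=f_\m(M)$ for some maximal ideal $\m$. Now apply Corollary~\ref{cor:AB}.
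\end{proof}

\begin{rem}
Corollary~\ref{cor:bounded} contains the upper bounds of~\cite{BSSW}, and their lower bound follows as well. Let $A$ be noetherian and bounded, and let $\p_0\subsetneq\dots\subsetneq\p_e$ be a chain of primes. We claim that $\FPD(A)\geq\depth(A_{\p_0})+e$. For $e\leq1$ this is Theorem~\ref{thm:noetherian}. For $e\geq2$, infinitely many primes contained in $\p_2$ have height one over $\p_0$, and only finitely many of them meet the finitely generated set $S_{\p_0}$. Replace $\p_1$ by one which does not, and use Lemma~\ref{lem:generic} and induction. As $\depth(A_{\p_0})\geq-\amp(A)$, we recover \eqref{eq:BSSW2}.
\end{rem}

\section{Bass's finiteness question}\label{sec:bass}
By Theorem~\ref{thm:noetherian}, a noetherian DG-ring satisfies $\FPD(A)<\infty$ exactly when $\depth(A_\p)$ is bounded above on $\KB(A)$. In this section we determine when that is forced by $R$.

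\subsection{Positive characteristic}
Suppose that $A$ is local, that $x\in A^0\cap\m_A$, and that $W$ has degreewise finitely generated cohomology. Then $\HH^j(W)/x\HH^j(W)$ embeds in $\HH^j(K(A;x)\otimes_AW)$, so Nakayama's lemma gives
\begin{equation}\label{eq:nakayama}
\inf(K(A;x)\otimes_AW)\leq\inf(W).
\end{equation}
The special feature of positive characteristic is that a bounded Koszul extension can be replaced by a Koszul complex which kills nothing in degree zero.

\begin{prop}\label{prop:untwist}
Let $A$ be a noetherian local DG-ring which is Koszul-bounded, and suppose that $R$ has characteristic $N>0$. Then $K(A;w_1,\dots,w_t)$ is bounded for some cocycles $w_1,\dots,w_t\in A$ of negative even degrees, where $t\geq0$.
\end{prop}
\begin{proof}
Let $A=A_0\subseteq\dots\subseteq A_r$, with $dy_i=z_i$, define a bounded Koszul extension. Choose $u\in A^{-1}$ with $du=N$. Let $x_i\in A$ be the constant term of $z_i$ as a polynomial in $y_1,\dots,y_{i-1}$, and put
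\[
w_i=x_i^N-u\,x_i^{N-1}dx_i\in A.
\]
This is an even cocycle, because $(dx_i)^2=0$. The cocycle $w_i-z_i^N\in A_{i-1}$ lies in the ideal generated by the odd elements $u,y_1,\dots,y_{i-1}$, so it is nilpotent. Consequently some power of $z_i$ equals $w_iv_i$ for an even cocycle $v_i\in A_{i-1}$.

Let $W$ be a bounded above DG-module over $A_{i-1}$. The cone of an even cocycle $z$ on $W$ is bounded if and only if $z\colon\HH^j(W)\to\HH^{j+|z|}(W)$ is bijective for all $j\ll0$. If $z_i$ has this property, then so does its power $w_iv_i=v_iw_i$, and hence so does $w_i$.

Now set $W_i=A_i\otimes_AK(A;w_{i+1},\dots,w_r)$. Then $W_i$ and $W_{i-1}$ are the cones of $z_i$ and of $w_i$ on the same DG-module $A_{i-1}\otimes_AK(A;w_{i+1},\dots,w_r)$. As $W_r=A_r$ is bounded, descending induction shows that $W_0=K(A;w_1,\dots,w_r)$ is bounded. Any $w_i$ of degree zero equals $z_i^N$ and lies in $\m_A$. By \eqref{eq:nakayama}, omitting these preserves boundedness.
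\end{proof}

\begin{thm}\label{thm:charp}
Let $A$ be a noetherian DG-ring such that $R$ has positive characteristic, and put
\[
\delta(A)=\sup\{\depth(A_\p)\mid\p\in\KB(A)\text{ is a minimal prime of }R\}.
\]
Then $\delta(A)<\infty$, and $\depth(A_\q)\leq\delta(A)+\hgt(\q)$ for all $\q\in\KB(A)$. Consequently
\[
\projdim_A(M)\leq\dim(R)+\delta(A)-\inf(M)
\]
for each non-zero $M\in\Db(A)$ of finite flat dimension.
\end{thm}
\begin{proof}
By \eqref{eq:test}, $\delta(A)$ is the supremum of a finite set of integers. Let $\q\in\KB(A)$, and let $\p\subseteq\q$ be a minimal prime. Take a bounded Koszul complex $L=K(A_\q;w_1,\dots,w_t)$ as in Proposition~\ref{prop:untwist}. Since the $w_i$ have negative degrees, both $\kappa(\p)\otimes_{A_\q}L$ and $\kappa(\q)\otimes_{A_\q}L$ have zero differential. Thus $f_\p(L)=f_\q(L)=e$, where $e=\sum_i(1-|w_i|)$.

As $R_\p$ is artinian, $L_\p$ is a test module. So $\p\in\KB(A)$ and $\depth(A_\p)=\inf(L_\p)+e$. Let $L'$ be the Koszul complex over $L$ on a system of parameters of $R_\q$. This is a test module over $A_\q$, and $\inf(L')\leq\inf(L)\leq\inf(L_\p)$ by \eqref{eq:nakayama}. Therefore
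\[
\depth(A_\q)=\inf(L')+e+\hgt(\q)\leq\depth(A_\p)+\hgt(\q)\leq\delta(A)+\hgt(\q).
\]
The last assertion follows from Theorem~\ref{thm:formula}(i), since $\hgt(\q)+c(\q)\leq\dim(R)$.
\end{proof}

\subsection{Constructing DG-rings of infinite finitistic dimension}
In characteristic zero, depth can jump by an arbitrary amount along a specialization of height one. The source of the jump is the following computation.

\begin{lem}\label{lem:block}
Let $(R,\m)$ be local and let $t_1,\dots,t_r\in\m$. Consider the DG-ring
\[
G=R[a_1,\dots,a_r]\otimes_R\Lambda_R(y_1,\dots,y_r),\qquad da_i=t_iy_i,\quad dy_i=0,
\]
where $|a_i|$ is negative and even, and $|y_i|=|a_i|+1$. Then $G$ is Koszul-bounded and $\depth(G)\geq2r$.
\end{lem}
\begin{proof}
Extend $t_1,\dots,t_r$ to a sequence $t_1,\dots,t_h$ generating $\m$, and adjoin variables $u_1,\dots,u_h$ with $du_i=t_i$. For $i\leq r$, the element $a_i'=a_i-u_iy_i$ is now a cocycle. The resulting DG-ring is the polynomial ring on $a_1',\dots,a_r'$ over its DG-subring
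\[
Q=K(R;t_1,\dots,t_h)\otimes_R\Lambda_R(y_1,\dots,y_r).
\]
Adjoining variables $v_i$ with $dv_i=a_i'$ gives a Koszul extension $K$ of $G$ which is quasi-isomorphic to $Q$. So $K$ is a test module, and $\inf(K)\geq-h+\sum_i|y_i|$. On the other hand, $k\otimes_GK$ is the exterior algebra on the $u_i$ and $v_i$ with zero differential, so $f(K)=h+\sum_i(1-|a_i|)$. By \eqref{eq:test} we get $\depth(G)\geq\sum_i(|y_i|+1-|a_i|)=2r$.
\end{proof}

We wish to place such DG-rings at infinitely many primes, without letting them interfere with each other. To arrange this we use partial divided powers. Let $\ell$ be zero or a prime number. For a positive integer $j$, let $\nu(j)=j$ if $\ell=0$, and let $\nu(j)$ be the prime-to-$\ell$ part of $j$ otherwise. For $m\geq1$, consider $\QQ[T,a]\otimes\Lambda(y)$, where $|T|=0$, $|a|=-2m$, $|y|=1-2m$, $da=Ty$ and $dy=0$. The elements $a^{[j]}=a^j/\nu(j!)$ satisfy
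\[
a^{[i]}a^{[j]}=\nu\Bigl(\tbinom{i+j}{i}\Bigr)a^{[i+j]},\qquad da^{[j]}=\frac{j}{\nu(j)}\,T\,a^{[j-1]}y\quad(j\geq1).
\]
So the $a^{[j]}$ and $a^{[j]}y$, for $j\geq0$, form a $\ZZ[T]$-basis of a DG-subring. For $s\in R$, let $B(\ell,m,s)$ be the base change of this DG-subring along the map $\ZZ[T]\to R$ with $T\mapsto s$. Note that $j/\nu(j)$ is $1$ if $\ell=0$, and a power of $\ell$ otherwise. The following statements about a prime $\p$ are therefore immediate.
\begin{itemize}
\item[(a)] If $s\notin\p$, and either $\ell=0$ or $\ell\notin\p$, then $B(\ell,m,s)_\p$ is the direct sum of $R_\p\cdot1$ and a contractible complex.
\item[(b)] If $\kappa(\p)$ has characteristic $\ell$, then $B(\ell,m,s)_\p=R_\p[a]\otimes\Lambda(y)$ with $da=sy$.
\end{itemize}

\begin{thm}\label{thm:classification}
The following are equivalent for a commutative noetherian ring $R$.
\begin{itemize}
\item[(i)] $\FPD(A)<\infty$ for every noetherian DG-ring $A$ with $\HH^0(A)\cong R$.
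\item[(ii)] $\dim(R)<\infty$, and $\Spec(R[1/N])$ is finite for some integer $N\geq1$.
\end{itemize}
If $R=\ZZ$ or $R=\QQ[s]$, then there is a noetherian DG-ring $A$ with $\HH^0(A)=R$ and $\fpd(A)=\infty$.
\end{thm}
\begin{proof}
Assume (ii), and let $A$ be as in (i). Only finitely many primes do not contain $N$. So by Theorem~\ref{thm:noetherian} it suffices to bound $\depth(A_\p)$ for those $\p\in\KB(A)$ with $N\in\p$. The DG-ring $A'=K(A;N)$ is noetherian, with $\HH^0(A')=R/NR$. If $P$ is a test module over $A_\p$, then $P'=A'_\p\otimes_{A_\p}P$ is one over $A'_\p$. We have $\inf(P')=\inf(P)-1$ by Lemma~\ref{lem:tensor}(ii), and $\kappa(\p)\Lotimes_{A'_\p}P'\cong\kappa(\p)\Lotimes_{A_\p}P$. So \eqref{eq:test} and Theorem~\ref{thm:charp} give
\[
\depth(A_\p)=\depth(A'_\p)+1\leq\delta(A')+\dim(R)+1,
\]
which proves (i).

Now assume that (ii) fails. If $\dim(R)=\infty$, then $\FPD(R)=\infty$ by~\cite{Bass}. So let $\dim(R)<\infty$. Either infinitely many residue characteristics occur in $\Spec(R)$, or infinitely many primes have residue characteristic zero; otherwise the product $N$ of the positive residue characteristics would satisfy (ii). We choose primes $\p_m$ with residue characteristics $\ell_m$, and elements $s_m\in\p_m$, for all $m\geq1$, as follows.
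\begin{itemize}
\item In the first case, take the $\ell_m$ to be positive and distinct, and put $s_m=\ell_m$.
\item In the second case, take distinct primes $\p_m$ of one and the same height, with $\ell_m=0$. By prime avoidance, choose $s_m\in\p_m\setminus(\p_1\cup\dots\cup\p_{m-1})$.
\end{itemize}
In both cases, for each $n$ the set $J_n=\{m\mid s_m\in\p_n\}$ is finite and contains $n$. At the prime $\p_n$, statement (b) applies to $B(\ell_m,m,s_m)$ if $m\in J_n$, and statement (a) applies if $m\notin J_n$. Define
\[
A=\bigotimes_{m\geq1}B(\ell_m,m,s_m)^{\otimes m},
\]
the colimit of the finite tensor products over $R$. The $m$-th factor is degreewise finite free, and apart from $R\cdot1$ it lies in degrees at most $1-2m$. Hence each $A^i$ is a finite free $R$-module. Also $A^0=R$ and $d(A^{-1})=0$. Thus $A$ is noetherian and $\HH^0(A)=R$.

By (a), the inclusion into $A_{\p_n}$ of the tensor product of the factors with $m\in J_n$ is a quasi-isomorphism. By (b), this tensor product is a DG-ring $G$ as in Lemma~\ref{lem:block} over $R_{\p_n}$, with $r\geq n$. Depth and the existence of test modules are invariant under quasi-isomorphisms. So $\p_n\in\KB(A)$ and $\depth(A_{\p_n})\geq2n$. Theorem~\ref{thm:noetherian} now gives $\FPD(A)=\infty$. When $R=\ZZ$ or $R=\QQ[s]$ the $\p_n$ are maximal ideals, and the same theorem gives $\fpd(A)=\infty$.
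\end{proof}

\begin{rem}
Condition (ii) holds for all noetherian rings of positive characteristic and finite Krull dimension, and for all semilocal noetherian rings of dimension at most one. It fails for $\mathbb{C}[[s,t]]$ and for $\ZZ_p[[s]]$. So there are noetherian \emph{local} DG-rings of dimension two with $\FPD(A)=\infty$, and none of smaller dimension.
\end{rem}

\section{Examples and optimality}\label{sec:examples}
Our first example shows that the locus $\KB(A)$ can be empty, and that it cannot be described by means of ordinary Koszul complexes or of the noetherian property of $\HH(A)$.

\begin{exa}
Let $k$ be a field, and let $A$ be the trivial extension $k\ltimes\bigoplus_{i\geq1}k[i]$. A non-zero minimal finite semi-free DG-module over $A$ is non-zero with zero differential in all sufficiently negative degrees. So $\KB(A)=\varnothing$, and no non-zero bounded DG-module has finite flat dimension.

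Next let $R=\QQ[[s]]$ and $G=R[a]\otimes\Lambda(y)$, with $|a|=-2$ and $da=sy$. This DG-ring is Koszul-bounded by Lemma~\ref{lem:block}. However, $\HH(G)=R\ltimes\bigoplus_{j\geq0}\QQ\cdot a^jy$ is not a noetherian ring. All even cocycles of negative degree in $G$ are zero, so by \eqref{eq:nakayama} no Koszul complex on even cocycles in $\m_G$ is bounded. In particular, Proposition~\ref{prop:untwist} fails in characteristic zero.
\end{exa}

The next example shows that finite generation is needed in Theorem~\ref{thm:noetherian}. It is also needed for the lower bound in \eqref{eq:BSSW2}, in contrast to the upper bound.

\begin{exa}\label{ex:CH}
Let $R=k[x_1,\dots,x_n]$ with $n\geq1$, and let $A=R\ltimes\bigl(\bigoplus_{\p\neq0}\kappa(\p)\bigr)[1]$. Then $\amp(A)=1$. The localization of $A$ at the zero ideal is a field, while $\depth(A_\p)=-1$ for $\p\neq0$ by \eqref{eq:depthinf}. Theorem~\ref{thm:formula} gives
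\[
\FFD(A)=0,\qquad\FPD(A)=\max\Bigl(c(0),\ \sup_{\p\neq0}c(\p)-1\Bigr).
\]
If $k=\QQ$, then $c(\p)\leq1$ for all $\p$, by Corollary~\ref{cor:c}(ii) with $S=R\setminus\p$. So $\FPD(A)=1$, although $\dim(R)-\amp(A)=n-1$.

If $k=\mathbb{C}$ and $n=3$, then $c(\p)\leq2$ for $\p\neq0$. So $\FPD(A)=c(0)$ is the projective dimension of $\mathbb{C}(x_1,x_2,x_3)$ over $\mathbb{C}[x_1,x_2,x_3]$. By a theorem of Osofsky~\cite{Osofsky}, this is $2$ if the continuum hypothesis holds, and $3$ otherwise.
\end{exa}

The one remaining finiteness hypothesis in Theorem~\ref{thmA} is that $\HH^0(A)$ be noetherian. Without it \eqref{eq:BSSW1} fails already for rings: an infinite product of fields has dimension zero and has flat modules which are not projective. One might hope to repair this by using $\FPD(\HH^0(A))$ in place of the Krull dimension. That is also false, by an arbitrarily large margin.

\begin{exa}\label{ex:nonnoeth}
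Let $Q=\QQ[x_1,\dots,x_n]$ and $W=\bigoplus_{\p\in\Spec(Q)}\kappa(\p)$. Let $C$ be a free presentation of $W$, viewed as a complex in degrees $-1$ and $0$, and put $A=Q\ltimes C$. Then $\HH^0(A)$ is the countable ring $T=Q\ltimes W$.

Suppose that a $T$-module $X$ has finite flat dimension $e>0$. Since $W^2=0$, the left exact functor $\Tor_e^T(-,X)$ is non-zero on some module over $T/W=Q$. As in Lemma~\ref{lem:flatdim}, it is then non-zero on some $\kappa(\p)$. This is impossible, because $\kappa(\p)$ embeds in $T$. So all $T$-modules of finite projective dimension are flat. Flat modules over a countable ring have projective dimension at most one~\cite{GJ}. Hence the big finitistic dimension of the ring $\HH^0(A)$ is at most one.

On the other hand, $A$ is a two-term complex of free $Q$-modules. So $M=K(A;x_1,\dots,x_n)$ is quasi-isomorphic to $A/(x_1,\dots,x_n)$, and $\inf(M)\geq-1$. As $\projdim_A(M)=n$, we obtain $\FPD(A)\geq n-1$.
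\end{exa}

\end{document}
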